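\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\Big\langle #1\Big\rangle}
\newenvironment{proof}{\noindent{\bf Proof:} }{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\bf Viscous Perturbations to Camassa-Holm Solitons\\[10pt] in the Peakon Limit}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The decay of Camassa-Holm solitons under a small viscosity $\nu$ is determined when the linear dispersion $\omega$ is small or zero. For localised data of any size with nonnegative momentum, the speed of the leading soliton is proved to follow the law
$\dot c=-\sqrt{\nu}\,c^{3/2}\Phi(\omega/\sqrt{\nu c})$
until it reaches the initial speed of the second one. The function $\Phi$ comes from a Falkner-Skan layer at the crest.

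It follows that, in this limit, the adiabatic approximation of soliton perturbation theory is correct if and only if $\omega/\sqrt\nu\to\infty$. As an example, a single peakon is described for all times, together with the triangular shelf that it leaves behind.
\end{abstract}

\section{Introduction}

A small perturbation of an integrable equation makes the scattering data drift. The drift is obtained by pairing the perturbation with the squared eigenfunctions of the spectral problem \cite{KM77,KN78}. These equations are exact but not closed. In the {\it adiabatic approximation} one closes them by assuming that the wave keeps the shape of an unperturbed soliton. For smooth solitons this step has been justified in several settings, see e.g. \cite{H11} for KdV.

For the Camassa-Holm (CH) equation \cite{CH93} and its hierarchy, Grahovski and Ivanov \cite{GI09} derived the perturbation equations from the Generalised Fourier Transform of \cite{CGI07}. They assume a linear dispersion $\omega>0$, and their adiabatic step is formal. They name viscosity as a natural perturbation, and they close by suggesting that the perturbation of peakons can be reached through the limit $\omega\to0$. We study this limit for the viscous equation
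\begin{equation}\label{vch}
m_t+um_x+2(m+\omega)u_x=\nu m_{xx},\qquad m=u-u_{xx}.
\end{equation}

Much is known for $\nu=0$. Peakons are orbitally \cite{CS00} and asymptotically \cite{Mo18} stable, general solutions split into peakons \cite{ET13}, and the smooth solitons are asymptotically stable \cite{CLLW}. Linearisation at a peakon, however, does not reflect its nonlinear stability \cite{NP20}. The inviscid limit on bounded time intervals is treated in \cite{XZ00}, viscous peakons are studied numerically in \cite{HS03}, and asymptotic solutions for variable coefficients are built in \cite{SS26}. We know of no earlier determination, formal or rigorous, of the viscous decay law of a peakon.

The law proved here holds however $\nu$ and $\omega$ tend to zero, and on time intervals over which the amplitude changes by order one. The crest has width of order $\omega+\sqrt\nu$, and almost all of the soliton's energy loss takes place there. For $\omega\gg\sqrt\nu$ the crest is that of the soliton, and we obtain a proof of the adiabatic approximation. For $\omega=O(\sqrt\nu)$ viscosity changes the crest at leading order. The approximation then fails, and the decay rate is of order $\sqrt\nu$.

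Two borrowed ideas enter the proof. The formation of the leading peakon is shown by a rigidity argument modelled on that of Molinet \cite{Mo18}. Inside the crest the slope serves as the independent variable, as in Crocco's transformation of the boundary layer equations \cite{OS99}, and solutions are compared in a weighted $L^1$ norm in the manner of Kruzhkov \cite{Kr70}.

We first collect the basic facts and construct the profile of the crest. Then we state the decay law and apply it to a single peakon. Sections \ref{sec:4} and \ref{sec:5} contain the proof.

\section{Basic facts for the viscous Camassa-Holm equation}

\subsection{Solutions and a priori bounds}

We consider a sequence $(\nu,\omega)\to(0,0)$ with $\nu>0$, $\omega\ge0$, and put
\[
\delta=\omega+\sqrt\nu .
\]
The initial data $m^0\in\mathcal S(\mathbb R)$ may vary along the sequence. We assume that, for fixed $\beta\in(0,\frac12]$ and $M$,
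\begin{equation}\label{data}
m^0+\omega\ge0,\qquad \int e^{\beta|x|}|m^0|\dd x\le M,\qquad m^0\rightharpoonup\mu\ne0 ,
\end{equation}
where the limit is a weak limit of measures. Examples are any fixed nonzero $m^0\ge0$ with exponential decay, arbitrary mollifications of positive multipeakons, and the exact solitons of a fixed speed. The symbol $o(1)$ refers to the sequence. Large and small positive constants, uniform along it, are denoted by $C$ and $\gamma$.

Let $q=m+\omega$ and $v=u+\omega$, and use $x+\omega t$ as the space variable. Then (\ref{vch}) takes the equivalent forms
\begin{equation}\label{q}
q_t+vq_x+2v_xq=\nu q_{xx},\qquad v_t+vv_x+\Pi_x=\nu v_{xx},
\end{equation}
where $\Pi=(1-\partial^2)^{-1}(v^2+\frac12v_x^2)$. By the maximum principle $q>0$ for $t>0$. Hence the functions
\[
a=v+v_x=\int_x^\infty e^{x-x'}q\dd x',\qquad b=v-v_x=\int_{-\infty}^xe^{x'-x}q\dd x'
\]
are positive, $e^{-x}a$ decreases and $e^xb$ increases. The energy $E=\int(u^2+u_x^2)\dd x$ satisfies
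\begin{equation}\label{energy}
\dot E=-2\nu\int(u_x^2+u_{xx}^2)\dd x .
\end{equation}
Therefore, for all $x$ and $t$,
\begin{equation}\label{apriori}
|v_x|\le v\le C,\qquad \int_x^{x+1}q\dd x'\le C ,
\end{equation}
and the solution is global and smooth. Gronwall's lemma bounds $\int e^{\beta|x|}|m|\dd x$ on bounded time intervals.

Since $v^2+\frac12v_x^2=\frac12a^2+\frac12(1-\partial)v^2$, we have $\Pi+\Pi_x=\frac12(v^2+N)$ with $N$ as below. Applying $1+\partial$ to the equation for $v$ gives
\begin{equation}\label{a}
a_t+va_x-\nu a_{xx}=h\equiv\tfrac12(ab-N),\qquad N=\int_x^\infty e^{x-x'}a^2\dd x' .
\end{equation}
We shall also use
\begin{equation}\label{ids}
p\equiv-a_x=q-a,\qquad h+av_x=\tfrac12(a^2-N),\qquad (N/a)_x=Nq/a^2-a .
\end{equation}

\begin{lemma}\label{smooth}
One has $q\le C\nu^{-1/2}(1+t^{-1/2})$. For $t\ge1$,
\[
q^2\le C\nu^{-1}\min(a,b),\qquad |m|\le C_t\,\nu^{-1/2}e^{-\beta|x|}.
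\]
\end{lemma}

\begin{proof}
Fix $(x_0,t_0)$, put $\theta=\min(1,t_0)$, and let $X(t)$ be the integral curve of $v$ through this point. Substitute $x=X(t)+\sqrt{\nu\theta}\,z$ and $t=t_0+\theta s$. On $|z|<1$, $-1<s\le0$, equation (\ref{q}) becomes the heat equation with bounded lower order coefficients. The $L^1$ norm of $q$ on this cylinder is at most $C(\nu\theta)^{-1/2}$ by (\ref{apriori}). Interior estimates \cite{Li96} give the same bound for $q$ and $q_z$ at the origin.

In particular $|q_x|\le C/\nu$ for $t\ge1$. So $q\ge q(x_0)/2$ within distance $\gamma\nu q(x_0)$ of $x_0$, whence $a,b\ge\gamma\nu q^2$. The last bound is the same interior estimate for $m$, combined with the weighted $L^1$ bound.
\end{proof}

\subsection{Discrete spectrum and squared eigenfunctions}

We write the CH spectral problem with $\lambda=-1/(2c)$:
\begin{equation}\label{sp}
-\psi_{xx}+\tfrac14\psi=\frac{q}{2c}\,\psi,\qquad \|\psi\|^2\equiv\int(\psi_x^2+\tfrac14\psi^2)\dd x=1 .
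\end{equation}
Let $c_1(t)\ge c_2(t)\ge\dots$ be the min-max values of $\frac12\int q\psi^2\dd x/\|\psi\|^2$. Those above $2\omega$ are simple eigenvalues, and they are the soliton speeds. The squared eigenfunction $F=\psi^2$ satisfies $F\le1$ and $\int qF\dd x=2c$.

Let $c_1^0>c_2^0\ge\dots\ge0$ be the values obtained when $q\dd x$ is replaced by $\mu$. By (\ref{data}), $u(\cdot,0)\to(1-\partial^2)^{-1}\mu$ in $H^1$. The quadratic forms therefore converge in norm, and $c_j(0)\to c_j^0$.

For a perturbation $P$, the equation for the discrete spectrum (cf. \cite{GI09}) is $\dot c=\frac12\int PF\dd x$ in this normalisation. We need it for $P=\nu q_{xx}$.

\begin{lemma}\label{eig}
Each eigenvalue $c=c_j>2\omega$ satisfies
\begin{equation}\label{cdot}
\dot c=-\frac{\nu}{2c}\int q^2F\dd x+\nu B,\qquad 0\le B\le C/c .
\end{equation}
In particular $c_2(t)^2\le c_2(0)^2+C\nu t$.
\end{lemma}

\begin{proof}
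We have $\dot c=\frac12\int q_tF\dd x$. From (\ref{sp}), $2qF_x+q_xF=c(F_x-F_{xxx})$ and $\int qF_x\dd x=0$. The inviscid terms thus contribute
\[
-\tfrac12\int(vq_x+2v_xq)F\dd x=\tfrac12\int v(2qF_x+q_xF)\dd x=\tfrac c2\int qF_x\dd x=0 .
\]
The viscous term $\frac\nu2\int qF_{xx}\dd x$ gives (\ref{cdot}) with $B=c/2+Z$, where $Z=\int q\psi_x^2\dd x$. By (\ref{apriori}) and (\ref{sp}),
$Z\le C\int(\psi_x^2+|\psi_x\psi_{xx}|)\dd x\le C+C\sqrt{Z/c}$.
Hence $Z\le C/c$.
\end{proof}

We use two known results for $\nu=\omega=0$. First, there is a unique weak solution $U\in C(\mathbb R_+;H^1)\cap C^1(\mathbb R_+;L^2)$ with initial momentum $\mu$ whose momentum is a nonnegative measure of bounded mass \cite{CM00}. By compactness and the bounds above, $v\to U$ uniformly on $\mathbb R\times[0,t]$ for each fixed $t$. Second, by \cite[Section 9]{ET13}, $\sum_jc_j^0<\infty$ and there are constants $x_j$ such that
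\begin{equation}\label{ET}
\sup_x\Big|U(x,t)-\sum_jc_j^0e^{-|x-c_j^0t-x_j|}\Big|\to0\qquad(t\to\infty).
\end{equation}
(The flow is defined in \cite{ET13} by the linear evolution of the spectral data. This evolution passes from smooth solutions to $U$ by mollification, since the Jost solutions are continuous under weak convergence of tight sequences of measures.)

The adiabatic approximation evaluates (\ref{cdot}) on the exact soliton. For this wave $q(c-u)^2=\omega c^2$ and $(c-u)q=\frac12ab+O(\omega)$. As $\omega\to0$ its momentum concentrates at the crest, where $b\approx2c-a$ and $q\dd x\approx-\mathrm{d}a$. So $\omega\int q^2F\dd x\to\frac{1}{4c^2}\int_0^{2c}a^2(2c-a)^2\dd a=\frac4{15}c^3$, and the adiabatic prediction for small $\omega$ is
\begin{equation}\label{ad}
\dot c_{\rm ad}=-\frac{2\nu}{15\,\omega}\,c_{\rm ad}^2,\qquad c_{\rm ad}(0)=c_1^0 .
\end{equation}

\subsection{The profile of the crest}

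Near a crest of height $c$ one expects $h\approx\bar H(a)\equiv\frac12a(2c-a)$, $v_x\approx-\bar H'(a)$ and $p\approx q$. With these replacements $q=Q(a)$ solves (\ref{q}) when
\begin{equation}\label{Qeq}
(\bar H^2/Q)'+\nu\bar HQ''=0 .
\end{equation}
Matching with the front of the soliton asks for $a^2/Q\to\omega$ as $a\to0$. The scaling $Q=c^{3/2}\nu^{-1/2}\tau(a/c)$, $A=\omega/\sqrt{\nu c}$ motivates the following problem, in which $H(s)=\frac12s(2-s)$.

\begin{theorem}\label{profile}
For each $A\ge0$ there is a unique $\tau_A\in C[0,2]$, smooth and positive in $(0,2)$ and zero at both ends, such that
\begin{equation}\label{tau}
\frac{H^2}{\tau}+H\tau'-H'\tau=A+\int_0^s\tau\dd s' .
\end{equation}
It satisfies $H^2/(A+s)\le\tau_A\le2\sqrt H$, and $H^2/\tau_A\to A$ as $s\to0$. The function
\[
\Phi(A)=\frac12\int_0^2\tau_A\dd s
\]
is nonincreasing and Lipschitz, and
\begin{equation}\label{Phi}
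\Phi(0)\ge\frac16,\qquad \Phi(A)\ge\frac{2}{15(A+1)},\qquad \Phi(A)^2+A\Phi(A)<\frac2{15}.
\end{equation}
\end{theorem}

\begin{proof}
Denote the left side of (\ref{tau}) by $\mathcal K[\tau]$, and put $\mathcal N[\tau]=\mathcal K[\tau]'-\tau=(H^2/\tau)'+H\tau''$.

{\it Existence.} Let $\tau_-=H^2/(A+s)$ and $\tau_+=2\sqrt H>\tau_-$. The function $s^2/(A+s)$ is convex with derivative in $[0,1]$, so $\tau_-''\ge-(2-s)$. Hence
\[
\mathcal N[\tau_-]\ge1-H(2-s)>0,\qquad \mathcal N[\tau_+]=\frac{3HH'-2}{4\sqrt H}<0 .
\]
For small $s$ also $\mathcal K[\tau_-]\ge A+s-\frac12H^2>A$ and $\mathcal K[\tau_+]=\sqrt H(\frac12H-H')<0$.

Solve the system $\mathcal K[\tau]=k$, $k'=\tau$ from $s=\varepsilon$, with $k(\varepsilon)=A$ and $\tau(\varepsilon)\in[\tau_-(\varepsilon),\tau_+(\varepsilon)]$. The two extreme solutions leave the strip $\tau_-\le\tau\le\tau_+$ at once, transversally and through opposite sides. The signs of $\mathcal N[\tau_\pm]$ exclude tangential contact from inside. The initial values leaving through the two sides thus form disjoint, nonempty, relatively open sets. So some solution stays in the strip on $[\varepsilon,2)$. A locally uniform limit as $\varepsilon\to0$ solves (\ref{tau}).

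{\it End points.} For any solution put $\rho=H^2/\tau$ and $\sigma=\tau/H$, and let $k$ be the right side of (\ref{tau}). Then $H^2\sigma'=k-\rho$ and $\rho=H/\sigma$. Suppose that $|\rho-k|\ge\eta$ at points $s_0$ tending to an end point. On $[s_0,s_0+\theta H(s_0)]$ the function $H$ changes by a factor within $1\pm\theta$, and the change of $\sigma$ moves $\rho$ away from $k$. For small $\theta=\theta(\eta)$ we therefore have $|\rho-k|\ge\eta/2$ on this interval. Then $\sigma$ changes by at least $\gamma/H(s_0)$, contrary to $H\sigma\to0$. So $\rho-k\to0$ and $H\tau'\to0$ at both ends.

{\it Uniqueness.} For two solutions let $d=\tau_1-\tau_2$. Multiplying $(\rho_1-\rho_2)'+Hd''=0$ by the indicator of $\{d>0\}$ gives, in distributions,
\[
d_+\le\big(H(d_+)'-H'd_+-(\rho_2-\rho_1)_+\big)' .
\]
Hence $\int d_+\dd s\le(A_2-A_1)_+$. This proves uniqueness, monotonicity and the Lipschitz bound.

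{\it Bounds.} The first two bounds in (\ref{Phi}) follow from $\tau\ge\tau_-$, $\int H^2\dd s=\frac4{15}$ and Jensen's inequality. Next multiply (\ref{tau}) and its differentiated form $\tau^2\tau''=H\tau'-2H'\tau$ by $\tau$ and integrate. The boundary terms vanish, and
\[
\tfrac4{15}-\tfrac32\int H'\tau^2\dd s=2A\Phi+2\Phi^2,\qquad \int H'\tau^2\dd s=\tfrac65\int\tau^2\tau'^2\dd s>0 .
\]
This is the third bound.
\end{proof}

If $s(z)$ solves $s_z=-\tau(s)$, then $f=\tau'+H/\tau$ satisfies $f_z=1-s$ and
\[
f_{zzz}+ff_{zz}-\tfrac12(1-f_z^2)=0,\qquad f_z(\pm\infty)=\pm1 .
\]
This is the Falkner-Skan equation \cite{FS31} with parameter $-\frac12$, posed on the whole line.

\section{Perturbations of solitons in the peakon limit}

Let $\tilde c(t)$ be the solution of
\begin{equation}\label{law}
\frac{\mathrm d\tilde c}{\mathrm dt}=-\sqrt\nu\;\tilde c^{\,3/2}\,\Phi\Big(\frac{\omega}{\sqrt{\nu\tilde c}}\Big),\qquad \tilde c(0)=c_1^0 .
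\end{equation}
By (\ref{Phi}) it changes by order one over times of order $\delta/\nu$. Our main result is the following.

\begin{theorem}\label{main}
Let $(\nu,\omega)\to(0,0)$ in any manner, assume (\ref{data}), and fix $c_*\in(c_2^0,c_1^0)$. Then
\[
\sup\big\{|c_1(t)-\tilde c(t)|:\ t\ge0,\ \tilde c(t)\ge c_*\big\}\to0 .
\]
Moreover, there is a $C^1$ function $\xi(t)$ such that, for every $R$ and every choice of $t_\nu\to\infty$,
\[
\dot\xi(t)-\tilde c(t)\to0,\qquad \sup_{y\ge-R}\big|u(\xi(t)+y,t)-\tilde c(t)e^{-|y|}\big|\to0
\]
uniformly for $t\ge t_\nu$ with $\tilde c(t)\ge c_*$.
\end{theorem}

\begin{corollary}
Let $\omega>0$. The adiabatic solution (\ref{ad}) can replace $\tilde c$ in Theorem \ref{main} if and only if $\omega/\sqrt\nu\to\infty$.
\end{corollary}

\begin{proof}
By (\ref{Phi}), $A\Phi(A)\to\frac2{15}$ as $A\to\infty$, which gives sufficiency. Suppose that $\omega/\sqrt\nu\to A_0<\infty$ along a subsequence, and use the time $\sqrt\nu\,t$. For $A_0>0$ the limits of $\tilde c$ and $c_{\rm ad}$ have different initial slopes, since $A\Phi(A)<\frac2{15}$. For $A_0=0$, $c_{\rm ad}$ falls to $c_*$ while $\tilde c=c_1^0+o(1)$.
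\end{proof}

{\bf Example:} {\it A single peakon.} Let $\mu$ be a point mass $2c_0$ at the origin, so that $c_1^0=c_0$ and $c_2^0=0$. Then the whole solution is described for all times:
\begin{equation}\label{H1}
\sup_{t\ge0}\ \inf_{\xi}\big\|u(\cdot,t)-\tilde c(t)e^{-|\cdot-\xi|}\big\|_{H^1}\to0 .
\end{equation}
Indeed, $q^2\le u_{xx}^2+2vq$ and $F\le1$, so (\ref{energy}) and (\ref{cdot}) give $\frac{\mathrm d}{\mathrm dt}(E-2c_1^2)\le C\nu$. Hence $E\le2c_1^2+o(1)$ while $\tilde c\ge c_*$. Now use the identity of \cite{CS00},
\[
\|u-ce^{-|\cdot-\xi|}\|_{H^1}^2=E+2c^2-4cu(\xi).
\]
Together with Theorem \ref{main}, or with $v\to U$ for bounded $t$, it proves (\ref{H1}) while $\tilde c\ge c_*$. Afterwards both functions have norm at most $\sqrt2c_*+o(1)$, and $c_*>0$ is arbitrary.

For $\omega=0$ put $T=\sqrt\nu\,t$ and $\Phi_0=\Phi(0)$, so that $\frac16\le\Phi_0<\sqrt{2/15}$. Then
\[
\tilde c=\frac{c_0}{(1+\frac12\Phi_0\sqrt{c_0}\,T)^2},\qquad \sqrt\nu\,\xi\to X(T)=\frac{c_0T}{1+\frac12\Phi_0\sqrt{c_0}\,T}.
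\]
The lost momentum forms a shelf. To find it, test $m_t+(um+\frac12u^2-\frac12u_x^2)_x=\nu m_{xx}$ with $\chi(\sqrt\nu x)$, where $\chi\in C_c^\infty$:
\[
\frac{\mathrm d}{\mathrm dT}\int\chi m\dd x=\tfrac12\int\chi'(3u^2+u_x^2)\dd x+O(\nu)\to2\tilde c^{\,2}\chi'(X(T)).
\]
Integrate by parts in $T$ and use $\sqrt{\tilde c}=\sqrt{c_0}-\frac12\Phi_0X$. This gives
\[
\int\chi(\sqrt\nu x)\,m\dd x\to2\tilde c\,\chi(X(T))+\int_0^{X(T)}\big(2\Phi_0\sqrt{c_0}-\Phi_0^2X\big)\chi(X)\dd X .
\]
The shelf is linear in $x$ and has height of order $\sqrt\nu$. As $T\to\infty$ it becomes a triangle of length $2\Phi_0^{-1}\sqrt{c_0/\nu}$ which carries all the momentum.

\section{Balance laws and the structure of the leading crest}\label{sec:4}

It suffices to prove Theorem \ref{main} along subsequences, so we assume $\omega/\sqrt\nu\to A_0\in[0,\infty]$. From now on $c=c_1(t)$, and $F$ is its squared eigenfunction. Fix $L>0$, and let $t_*$ be the smaller of $L\delta/\nu$ and the first time at which $c=c_*$. By Lemmas \ref{smooth} and \ref{eig}, on $[0,t_*]$
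\begin{equation}\label{gap}
c_2\le c_2^0+o(1)<c_*\le c,\qquad |c(t)-c(0)|\le C\sqrt\nu\,(t+\sqrt t).
\end{equation}
In particular $t_*\ge\gamma\nu^{-1/2}$. We write $y=x-\xi(t)$.

\subsection{Formation of the leading peakon}

\begin{lemma}\label{ahead}
Fix $0<r<R$ and $\gamma_0>0$. Let $\xi$ be $C^1$ on an interval starting at $t'\ge1$. Suppose that $\dot\xi-v\ge\gamma_0$ for $y\ge r$, and that $\dot\xi-v\ge c_*/2$ and $v\le\beta c_*/16$ for $y\ge R$. Put $w=(1-e^{r-y})_+^ne^{\beta y/2}$ with $n$ large. Then, both in $L^1$ and in $L^\infty$,
\[
\|wm(t)\|\le C\delta+e^{-\gamma(t-t')}\|wm(t')\| .
\]
\end{lemma}

\begin{proof}
For large $n$ we have $(\dot\xi-v)w'\ge2(v+\gamma)w$ and $|w''|+w'^2/w\le C(1+w)$. Let $Z=\|wm\|$. From (\ref{apriori}) and $\beta/2<1$ we get $\|wu_x\|\le C(1+Z)$. We use the equation $m_t+vm_x+2v_xm=\nu m_{xx}-2\omega u_x$. For $L^1$, multiply it by $w\,\mathrm{sgn}\,m$ and integrate. For $L^\infty$, evaluate it at a maximum of $w|m|$, where by Lemma \ref{smooth}
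\[
\nu wm_{xx}\,\mathrm{sgn}\,m\le\nu(2w'^2/w-w'')|m|\le C\sqrt\nu+C\nu Z .
\]
In both cases $\dot Z\le-2\gamma Z+C\delta(1+Z)$.
\end{proof}

\begin{lemma}\label{form}
There are a fixed $t_0$ and a $C^1$ function $\xi$ on $[t_0,t_*]$ with the following property. Along any sequence of times $t\le t_*$ tending to infinity, and for every $R$,
\[
\dot\xi-c\to0,\qquad \sup_{y\ge-R}|v-ce^{-|y|}|\to0,\qquad \sup_y|F-e^{-|y|}|\to0 .
\]
\end{lemma}

\begin{proof}
{\it Step 1: modulation.} Fix a small $\eta>0$. Call $t$ {\it good} if, for some $x_0$,
\[
|v(x,t)-c(t)e^{-|x-x_0|}|\le\eta\qquad\text{for all }x\ge x_0-1/\eta .
\]
By (\ref{ET}) and $v\to U$ there is $t_0\ge1$ such that the maximal good interval $[t_0,t^\sharp]\subset[t_0,t_*]$ has $t^\sharp\to\infty$.

Fix an odd $\theta\in C_c^\infty$, nonzero and nonnegative on $\mathbb R_+$. On $[t_0,t^\sharp]$ the condition $\int v\,\theta(x-\xi)\dd x=0$ defines a $C^1$ function $\xi=x_0+O(\eta)$, with $\dot\xi=-\int v_t\theta\dd x/\int v_x\theta\dd x$. Insert $v_t$ from (\ref{q}). For the exact peakon and $\nu=0$ the quotient equals $c$. The variation of $v_x$ on unit intervals is bounded, so uniform closeness of $v$ implies local $L^2$ closeness of $v_x$. Thus $|\dot\xi-c|\le C\sqrt\eta+o(1)$, and Lemma \ref{ahead} applies with $r=1$.

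We also have
\begin{equation}\label{slow}
\dot\xi-v\ge\gamma\qquad\text{for }|y|\ge1 .
\end{equation}
Only $y<1-1/\eta$ needs proof. The functions $e^{-|\cdot-\xi|/2}$ and $e^{-|\cdot-x|/2}$ have Rayleigh quotients $v(\xi)$ and $v(x)$. Their cross terms in both quadratic forms are $O(|y|e^{-|y|/2})$. So $\min(v(\xi),v(x))\le c_2+\eta$, and (\ref{gap}) forces $v(x)\le c_2+\eta$. This proves (\ref{slow}).

{\it Step 2: rigidity.} Take times $t_n\le t^\sharp$ with $t_n\to\infty$, and move the origin to $(\xi(t_n),t_n)$. The functions $v$ and $\xi$ are uniformly Lipschitz. A subsequence converges locally uniformly on $t\le0$, with $v_x$ converging in $L^2_{\rm loc}$. We keep the same letters for the limit. It satisfies (\ref{q}) and (\ref{a}) weakly with $\nu=0$, and also (\ref{slow}). The measure $q\ge0$ vanishes for $y>1$, by the $L^1$ case of Lemma \ref{ahead}.

Let $z=\int_x^\infty q$. The conservation form $q_t+(vq+\frac12ab)_x=0$ gives $z_t+vz_x=\frac12ab$. Let $X(t,x)$ be the flow of $v$, with $X(0,x)=x$. Along almost every trajectory $a$ and $b$ are Lipschitz, and
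\[
\dot z=\tfrac12ab\le Cz,\qquad \partial_tX_x=\tfrac12(a-b)X_x .
\]
Let $x_+$ be the right end of the support of $q(0)$, and take $x<x_+$. By (\ref{slow}), $y$ stays bounded below along the trajectory as $t\to-\infty$. It also stays at most $1$. Otherwise $z$ would vanish at an earlier time, and hence at $t=0$.

Since $|v_x|\le v$, the sum $a+b=2v$ is bounded below along the trajectory. Also $\int_{-\infty}^0ab\dd t\le2z(x,0)$, so $ab\to0$. Hence either $a\to0$ or $b\to0$ as $t\to-\infty$. In the first case $X_x\to\infty$. The trajectories stay within bounded distance of each other, so by Fatou's lemma this happens only on a null set.

Now take two trajectories $X_1<X_2$ along which $b\to0$. Between them $b\le Cb(X_2)\to0$. So $v_x=v-b\ge0$ there at all sufficiently early times, and the enclosed mass $z(X_1)-z(X_2)\le Cb(X_2)$ tends to zero as $t\to-\infty$. The derivative of this mass is $-\int_{X_1}^{X_2}v_xq$, with the mean value of $v_x$ at atoms. At early times the mass is thus nonnegative, nonincreasing and zero at $-\infty$, so it vanishes. By Gronwall's lemma it vanishes at $t=0$ too.

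Therefore $q(0)$ is a single point mass $2c'$. The definition of $\xi$ places it at $y=0$, and goodness gives $|c'-c(t_n)|\le C\eta$.

{\it Step 3: conclusion.} By Step 2, $e^{-|y|/2}$ is an approximate eigenfunction of (\ref{sp}) at time $t_n$, with eigenvalue $c'$ and error $o(1)$. The gap (\ref{gap}) forces $c(t_n)\to c'$ and $\psi\to e^{-|y|/2}$ in $H^1$. Lemma \ref{ahead} makes the convergence of $v$ uniform for $y\ge-R$, and then $\dot\xi-c\to0$ as in Step 1. Taking $t_n=t^\sharp$ shows that the good interval can be continued unless $t^\sharp=t_*$.
\end{proof}

\subsection{The width of the crest and the inflow}

Put $t_1=\nu^{-1/4}$. From now on $t_1\le t\le t_*$, and all $o(1)$ terms are uniform in $t$. By Lemma \ref{form}, Lemma \ref{ahead} applies for each $r>0$ from some fixed time on. Its $L^\infty$ case and Lemma \ref{smooth} give, for $y\ge r$,
\begin{equation}\label{far}
|m|+|a-\omega|+|p|\le C_r\delta e^{-\beta y/2},\qquad |a^2-N|\le C_r\delta^2e^{-\beta y/2}.
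\end{equation}
Since $e^{-x}a$ decreases,
\begin{equation}\label{N}
N\le a\int_x^{\xi+r}a\dd x'+C_r\delta^2\qquad(y\le r).
\end{equation}
In particular $N\le Cra+C_r\delta^2$ for $|y|\le r$. If $A_0>0$, then (\ref{far}) also gives $a\ge\gamma\delta$ for $y\ge-1$.

On compact subsets of $y<0$ we have $a=2ce^y+o(1)$. Given a level $\ell$ which is below $2c$ by a fixed margin, take $r$ so small that the same holds for $2ce^{-r}$, and put
\[
S(\alpha,\ell)=\{x:\ y>-r,\ \alpha\le a\le\ell\},\qquad S^r(\ell)=S(0,\ell)\cap\{y\le r\}.
\]
Then $y\ge-o(1)$ on $S(0,\ell)$, and $\int_{S^r(\ell)}a\dd x=o(1)$. For $\alpha>0$ we have $y=o(1)$ on $S(\alpha,\ell)$. From $q=a-a_x$ and $|p|\le p+2a$ it follows that
\begin{equation}\label{cv}
\int_{S(\alpha,\ell)}f(a)q\dd x=\int_\alpha^\ell f\dd a+o(1)\sup|f|,\qquad \int_{S(\alpha,\ell)}|p|\dd x\le\ell-\alpha+o(1).
\end{equation}
The second relation holds for $\alpha=0$ as well. Neither requires $a$ to be monotone.

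We write $\langle\cdot\rangle$ for the mean over a time interval in $[3t_1,t_*]$ of length $\Delta\delta/\nu$, with $\Delta>0$ fixed. This length is at least $\Delta/\delta$. Hence
\begin{equation}\label{mean}
D(t)=o(1)\quad\text{implies}\quad\langle\dot D\rangle=o(\delta).
\end{equation}

\begin{lemma}\label{width}
Let $\zeta(a)=(1-a/\ell)_+^3$, $J=(a-\omega)\zeta$ and $D=\int_{y>-r}J\dd x$. Suppose that $2c\ge\ell+4\sigma$, and that $r$ is small in terms of $\sigma>0$. Then $D=o(1)$ and
\[
\dot D\le-\sigma\int_{S^r(\ell)}a^2|\zeta'|\dd x+C(\omega+\sqrt{\nu\ell})+o(\delta),
\]
with $C$ independent of $\ell$ and $r$.
\end{lemma}

\begin{proof}
The bound $D=o(1)$ follows from the remarks above and (\ref{far}). By (\ref{a}) and (\ref{ids}),
\[
J_t+(vJ-\nu J_x)_x=\zeta\big(\tfrac12(a^2-N)-\omega v_x\big)+(a-\omega)\zeta'h-\nu J''p^2 .
\]
On $S(0,\ell)$ we have $|J''|\le C/\ell$, and $|p|\le C\sqrt{\ell/\nu}$ by Lemma \ref{smooth}. So by (\ref{cv}) the last term contributes at most $C\sqrt{\nu\ell}$. On $y>r$ the other terms contribute at most $C\omega+O(\delta^2)$, by (\ref{far}).

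On $|y|\le r$ the terms with a factor $\omega$ are $O(\omega)$, because $|h|\le Ca+O(\delta^2)$. The remaining ones equal
\[
-\tfrac12a^2|\zeta'|\big(b-\tfrac13(\ell-a)\big)+\tfrac12a|\zeta'|N .
\]
Here $b=2v-a\ge\ell-a+4\sigma-Cr-o(1)$. By (\ref{N}) the expression is at most $-\sigma a^2|\zeta'|+O(\delta^2)$.
\end{proof}

Taking means, we obtain for $0<\alpha<\ell'<\ell$, and for small $\varepsilon$ (with $\ell=16\varepsilon$),
\begin{equation}\label{tight}
\big\langle|S(\alpha,\ell')|\big\rangle=O(\delta),\qquad \av{\int_{S^r(8\varepsilon)}a^2\dd x}\le C\varepsilon(\omega+\sqrt{\nu\varepsilon})+o(\delta).
\end{equation}

The next identity compares $q$ with an arbitrary profile $Q(a)$. We shall use it three times.

\begin{lemma}\label{kato}
Let $\phi\ge0$ and $Q>0$ be $C^2$ functions of $a$. Put $Y=1/Q$, $W=\phi Y$, $\bar p=Q-a$, $J=W\bar p$ and $G=\phi\,(qY-1)$. Then
\[
G_t+\big(vG-\nu G_x-\nu W'(p+\bar p)(q-Q)\big)_x=\mathcal R_1+\mathcal R_2+\mathcal R_3,
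\]
where
\begin{gather*}
\mathcal R_1=(\phi'h+v_x\phi)(qY-1),\qquad \mathcal R_3=\nu J''p\,(q-Q),\\
\mathcal R_2=\phi q\,(hY'-2v_xY)+\nu pJQ'' .
\end{gather*}
On the left one may replace $G$ and $q-Q$ by their absolute values, or by their positive parts. The relation then holds with $\le$, the right side being multiplied by $\mathrm{sgn}(q-Q)$, or by the indicator of $\{q>Q\}$, respectively.
\end{lemma}

\begin{proof}
Differentiate $G=Wq-\phi$ using (\ref{q}) and (\ref{a}). The inviscid terms give $\mathcal R_1$ and the first part of $\mathcal R_2$. For the viscous terms write $G=-Wa_x-J$. They equal $\nu G_{xx}+\nu(W'p^2)_x+\nu J''p^2$. Now $p-\bar p=q-Q$, so $W'p^2=W'\bar p^2+W'(p+\bar p)(q-Q)$. Also
\[
J''p^2-(W'\bar p^2)'p=J''p\,(p-\bar p)+pJQ'' .
\]
This proves the identity. The inequalities follow from Kato's inequality $\mathrm{sgn}(f)f_{xx}\le|f|_{xx}$ for $f=q-Q$, since $W\ge0$.
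\end{proof}

\begin{lemma}\label{inflow}
For small $\varepsilon>0$,
\[
\av{\int_{S(\varepsilon,2\varepsilon)}|a-\omega q/a|\dd x}\le C\sqrt\varepsilon\,\delta+o(\delta).
\]
\end{lemma}

\begin{proof}
If $A_0=0$, then $\omega=o(\delta)$, and the claim follows from (\ref{tight}) and (\ref{cv}).

Let $A_0>0$ and put $g=a-\omega q/a$. Apply Lemma \ref{kato} with absolute values, $Q=a^2/\omega$ and $\phi=a\zeta$, where $\ell=4\varepsilon$. Then $J$ is as in Lemma \ref{width}. We integrate over $y>-r$. Since $\omega\int_{|y|\le r}(q/a)\dd x=O(\omega|\ln\omega|)$, (\ref{far}) gives $\int_{S(0,\ell)}|g|\dd x=o(1)$. So (\ref{mean}) applies to $\int|G|\dd x$.

By Lemma \ref{smooth} and (\ref{cv}), the terms containing $\nu$ contribute at most $C(\sqrt{\nu\varepsilon}+\nu\varepsilon^2/\omega)\le C\sqrt\varepsilon\,\delta$. By (\ref{ids}), the other terms are at most
\[
\zeta'h|g|+\tfrac32\zeta\,|a^2-N|\,(1+\omega q/a^2).
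\]
By (\ref{N}), $h\ge\gamma a-O(\delta^2)$ on $S^r(\ell)$. For $y>r$ we have $h\ge-O(\delta^2)$. So the first term integrates to at most $-\gamma\int_{S(\varepsilon,2\varepsilon)}|g|\dd x+o(\delta)$.

The second term contributes $O(\delta^2)$ on $y>r$. On $S^r(\ell)$ it is at most $\frac32(a^2+N+\omega q+\omega Nq/a^2)$. There $N\le\int_{S^r(8\varepsilon)}a^2\dd x+O(\delta^2)$, because $e^{-x}a$ decreases. By (\ref{tight}) and (\ref{cv}), the mean integral of the first three summands is at most $C\varepsilon\delta+o(\delta)$. Finally, with $x_0=\min S^r(\ell)$, (\ref{ids}) gives
\[
\int_{x_0}^{\xi+r}\frac{Nq}{a^2}\dd x\le\frac Na\Big|_{y=r}+\int_{x_0}^{\xi+r}a\dd x=o(1).
\]
So the fourth summand contributes $o(\delta)$.
\end{proof}

\subsection{The height of the momentum}

\begin{lemma}\label{height}
There are fixed $r_0>0$ and $K$ such that, for $3t_1\le t\le t_*$,
\[
\int_{y\ge-r_0}q\,(q-K/\delta)_+\dd x=o(1).
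\]
\end{lemma}

\begin{proof}
For $A_0<\infty$ this follows from Lemma \ref{smooth}. Let $A_0=\infty$, so that $\nu=o(\delta^2)$.

Lemma \ref{width} with $\ell=c_*$ and the Cauchy-Schwarz inequality give $\dot D\le-\gamma D^2+C\delta$. Since $t_1\ge\delta^{-1/2}$, we get $D\le C\sqrt\delta$ for $t\ge2t_1$. Hence $\int_{S^r(c_*/2)}a\dd x\le C\sqrt\delta$ for these times.

Put $\kappa=\delta^{1/4}$ and $k=2+\kappa$. We claim that, for small $r_0$,
\begin{equation}\label{claim}
\frac{kN}{2a}\le\frac a8+\frac{\kappa b}2\qquad(-2r_0\le y\le2).
\end{equation}
Indeed, (\ref{N}) and $a\ge\gamma\delta$ give $N/a\le\int_x^{\xi+2}a\dd x'+C\delta$. This is at most $Cr_0+o(1)$, which suffices where $a>c_*/4$. Where $a\le c_*/4$ we have $b\ge\gamma$, and $a\le c_*/2$ at all points further to the right. Then $N/a\le C\sqrt\delta=o(\kappa)$.

Apply Lemma \ref{kato} on $-2r_0\le y\le2$ with positive parts, $\phi=\sqrt a$ and $Q=K_1a^k\delta^{1-k}$. For large $K_1$ we have $Q\ge a$ there, and $Q>q$ on $1\le y\le2$ by (\ref{far}). Since $\delta^{\kappa}\to1$, we also have $Q\le C/\delta$, $\nu QQ''=o(1)a$ and $\gamma\delta\le W\le C\delta^{-1/2}$.

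The function $J=a^{1/2}-\mathrm{const}\cdot a^{-1/2-\kappa}$ is concave, and $0\le J\le\phi$. On $\{q>Q\}$ we have $0<p<q$. Thus on this set $\mathcal R_3\le0$ and
\[
\mathcal R_1\le\Big(\frac a2-\frac b4\Big)G,\qquad
\mathcal R_2\le\phi qY\Big(-a-\frac{\kappa b}2+\frac{kN}{2a}+\nu QQ''\Big)\le-\frac34aG ,
\]
by (\ref{claim}). The sum is at most $-\frac12vG\le-\gamma G$.

Let $w(y)$ be smooth and nondecreasing, equal to $0$ for $y\le-2r_0$ and to $1$ for $y\ge-r_0$. Put $Z=\int_{y<2}wG_+\dd x$. Then
\[
\dot Z\le-\gamma Z+\int w'G_+\Big(v-\dot\xi-\nu\frac{W'}{W}(p+\bar p)\Big)\dd x+\nu\int w''G_+\dd x .
\]
On the support of $w'$ we have $a\ge\gamma$ and $v-\dot\xi\le-\gamma$. Hence $\nu(p+\bar p)W'/W=O(\sqrt\nu)$ and $G_+\le C\delta q$ there. So $\dot Z\le-\gamma Z+C\nu\delta$.

Since $Z(2t_1)\le C\delta^{-1/2}$, we obtain $Z\le C\nu\delta$ for $t\ge3t_1$. Therefore $\int_{-r_0\le y\le2}(q-Q)_+\dd x\le C\nu$. The lemma follows from $q\le C\nu^{-1/2}$ and (\ref{far}).
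\end{proof}

\section{Derivation of the decay law}\label{sec:5}

\subsection{The contribution from behind the crest}

\begin{lemma}\label{rear}
One has $\displaystyle \nu\int_{3t_1}^{t_*}\!\int_{y<-r_0}q^2F\dd x\dd t\to0$.
\end{lemma}

\begin{proof}
By (\ref{energy}), $\nu\int_0^{t_*}\!\int m^2\dd x\dd t\le C$. Also $q^2\le2m^2+2\omega^2$ and $\int F\dd x\le4$. So by Lemma \ref{form} the region $y<-R$ contributes at most $Ce^{-R}+o(1)$.

Choose a smooth $w(y)\ge0$ supported in $[-R-1,-r_0/2]$, with $w\ge1$ on $[-R,-r_0]$ and $(\dot\xi-v)w'\ge(3v+1)w$ for $y\le-r_0$. From (\ref{q}),
\[
\frac{\mathrm d}{\mathrm dt}\int wq^2\dd x\le\int q^2\big((v-\dot\xi)w'-3v_xw+\nu w''\big)\dd x .
\]
On $-r_0\le y\le-r_0/2$ we have $\int q\dd x=o(1)$, and so $\int q^2\dd x=o(1/\delta)$ by Lemma \ref{height}. The right side is therefore at most $-\int_{-R\le y\le-r_0}q^2\dd x+o(1/\delta)$. Integrate in time, using $\int wq^2\dd x\le C_R\nu^{-1/2}$ and $t_*\le L\delta/\nu$. The region $-R\le y\le-r_0$ then contributes $o(1)$. Now let $R\to\infty$.
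\end{proof}

\subsection{The dissipation in the crest}

\noindent{\bf Proof of Theorem \ref{main}:}
Let $T=\nu t/\delta$. By Lemma \ref{height}, $\int_{y\ge-r_0}q^2F\dd x\le C/\delta$. With (\ref{cdot}), (\ref{gap}) and Lemma \ref{rear}, this gives $|c(t)-c(t')|\le C|T-T'|+o(1)$ on $[0,t_*]$. Along a subsequence $\nu t_*/\delta\to T_*$, and $c$ converges uniformly to a Lipschitz function $c_\infty(T)$ with $c_\infty(0)=c_1^0$. We compute its derivative.

{\it Step 1: the comparison profile.} Fix $T_0\in(0,T_*)$. Put $\bar c=c_\infty(T_0)$ and $\bar H=\frac12a(2\bar c-a)$, and define
\[
Q(a)=\begin{cases}\bar c^{\,3/2}\nu^{-1/2}\,\tau_{A_0/\sqrt{\bar c}}\,(a/\bar c),&A_0<\infty,\\[2pt] \bar H^2/(\omega\bar c^2),&A_0=\infty.\end{cases}
\]
In both cases $Q\le C\sqrt{\bar H}/\delta$. On compact subsets of $(0,2\bar c)$ the functions $\delta Q$ and $Y/\delta$ are bounded together with their derivatives, and
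\begin{equation}\label{res}
\bar HY'+2\bar H'Y+\nu Q''=o(\delta).
\end{equation}
For $A_0<\infty$ the left side vanishes by (\ref{Qeq}). For $A_0=\infty$ it equals $\nu Q''=O(\nu/\omega)$. By Theorem \ref{profile}, or directly when $A_0=\infty$,
\begin{equation}\label{match}
\sup_{\varepsilon\le a\le2\varepsilon}|a^2Y-\omega|\le e(\varepsilon)\delta+o(\delta).
\end{equation}
Here and below $e(\varepsilon)$ denotes a quantity which tends to zero with $\varepsilon$.

{\it Step 2: the comparison.} Take means over $T_0\le T\le T_0+\Delta$, with $\Delta$ small in terms of $\varepsilon$. On this interval $|c-\bar c|\le C\Delta+o(1)$. Let $\chi(a)$ be a smooth cut-off supported in $[\varepsilon,2\bar c-\varepsilon]$ and equal to $1$ on the middle interval $[2\varepsilon,2\bar c-2\varepsilon]$. We take it monotone on the two end intervals, with $|\chi^{(j)}|\le C\varepsilon^{-j}$. Apply Lemma \ref{kato} with absolute values and
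\[
\phi=\chi\,(6\bar c-a)\,\bar H ,
\]
and integrate over $y>-r$. The integrands are supported in $S=S(\varepsilon,2\bar c-\varepsilon)$, where $y=o(1)$. Thus on $S$
\[
|h-\bar H|+|v_x+\bar H'|\le C\Delta+o(1).
\]
By (\ref{tight}) and (\ref{cv}), $\langle\int_S|qY-1|\dd x\rangle\le C_\varepsilon\delta$. Also $\int|G|\dd x=o(1)$, so (\ref{mean}) applies. We estimate the three terms in turn.

In $\mathcal R_1$ we may replace $\phi'h+v_x\phi$ by $\bar H^2(\phi/\bar H)'$, at a mean cost $C_\varepsilon\Delta\delta+o(\delta)$. This coefficient equals $-\bar H^2$ on the middle interval. It is nonpositive on the right end interval and at most $C\varepsilon$ on the left one. The left end interval contributes at most
\[
C\varepsilon\int_{S(\varepsilon,2\varepsilon)}|qY-1|\dd x\le C\int_{S(\varepsilon,2\varepsilon)}\Big(|a-\omega q/a|+\frac qa\,|a^2Y-\omega|\Big)\dd x .
\]
Its mean is at most $e(\varepsilon)\delta+o(\delta)$, by Lemma \ref{inflow}, (\ref{match}) and (\ref{cv}).

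In $\mathcal R_2$ we have $|pJ-q\phi|\le C_\varepsilon(1+\delta q)$ and $|\nu Q''|\le C_\varepsilon\delta$. Since $|S|=o(1)$, (\ref{res}) gives $\int|\mathcal R_2|\dd x\le C_\varepsilon\Delta\delta+o(\delta)$.

The third term is $\nu J''p\,|q-Q|$, with $J''=\phi''+O_\varepsilon(\delta)$. On the middle interval $\phi''=3a-8\bar c\le-2\bar c$. The term is positive there only where $q<a$, and this part contributes at most $C\nu|S|/\delta=o(\delta)$. On the end intervals $|J''|\le C/\varepsilon$ and $\min(a,b)\le C\varepsilon$. So $\nu(q+Q)\le C\sqrt\varepsilon\,\delta$ by Lemma \ref{smooth}, and by (\ref{cv}) they contribute at most $C\sqrt\varepsilon\,\delta$.

Altogether,
\begin{equation}\label{L1}
\av{\int_{S(2\varepsilon,2\bar c-2\varepsilon)}\bar H^2\,|qY-1|\dd x}\le\big(e(\varepsilon)+C_\varepsilon\Delta+o(1)\big)\delta .
\end{equation}

{\it Step 3: the rate.} Fix a small $\alpha>2\varepsilon$ and put $S_\alpha=S(\alpha,2\bar c-\alpha)$. We have
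\[
q|q-Q|\le\frac K\delta\,Q\,|qY-1|+(q-K/\delta)_+(q+Q).
\]
So (\ref{L1}), Lemma \ref{height} and (\ref{cv}) give
\[
\Big|\delta\av{\int_{S_\alpha}q^2\dd x}-\delta\int_\alpha^{2\bar c-\alpha}Q\dd a\Big|\le C_\alpha\big(e(\varepsilon)+C_\varepsilon\Delta\big)+o(1).
\]
On $S_\alpha$ we have $F\to1$. By Lemma \ref{height}, the rest of the region $y\ge-r_0$ contributes to $\delta\int q^2F\dd x$ at most
\[
K\Big(2c-\int_{S_\alpha}qF\dd x\Big)+o(1)\le C(\alpha+\Delta)+o(1).
\]
The region $y<-r_0$ is negligible by Lemma \ref{rear}.

Insert these estimates into (\ref{cdot}) and pass to the limit along the sequence. Then let $\Delta\to0$, $\varepsilon\to0$ and $\alpha\to0$, in this order. The right derivative of $c_\infty$ at $T_0$ is $-\lim\frac{\delta}{2\bar c}\int_0^{2\bar c}Q\dd a$. That is,
\begin{equation}\label{limit}
\frac{\mathrm dc_\infty}{\mathrm dT}=\begin{cases}-(1+A_0)\,c_\infty^{3/2}\,\Phi(A_0/\sqrt{c_\infty}),&A_0<\infty,\\[2pt] -\frac2{15}c_\infty^2,&A_0=\infty.\end{cases}
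\end{equation}

By Theorem \ref{profile} the right side is locally Lipschitz in $c_\infty>0$. It is also the locally uniform limit of the right side of (\ref{law}), written in the time $T$. Hence $c-\tilde c\to0$ uniformly on $[0,t_*]$.

Finally, run the argument with $c_*$ replaced by a slightly smaller number and with $L$ large. Then $[0,t_*]$ contains all the times in the theorem. The statements about $\xi$ and $u$ follow from Lemma \ref{form}. Returning to the original frame changes $\dot\xi$ only by $\omega$. \hfill$\blacksquare$

\section{Discussions}

The exact equation (\ref{cdot}) for the discrete spectrum survives the peakon limit, but its adiabatic closure survives only for $\omega\gg\sqrt\nu$. The law (\ref{law}) covers the whole transition from small-$\omega$ solitons to peakons. In particular, the viscous decay of a peakon cannot be found by expanding first in $\nu$ and then letting $\omega\to0$.

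The result concerns viscosity and the CH flow itself. It does not cover other perturbations, the other flows of the hierarchy, or a fixed $\omega>0$. The proof uses compactness and gives no rate of convergence.

For general data we have followed only the leading soliton, until its speed approaches $c_2^0$. The shelf in the Example has height of order $\sqrt\nu$, which is exactly the size at which a background changes $\Phi$. We therefore expect that a peakon travelling in the wake of another decays more slowly, so that the eigenvalues obey a coupled system. We have not proved this.

\end{document}
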